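# The Logics of Ordinal Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorr and Mandelkern axiomatized the conditional logic of $\omega$-sequences, and showed that the logic of all ordinal sequences is $\mathsf{C2.F}$, Stalnaker's logic with Flattening. We give an explicit finite axiomatization of the logic of $\alpha$-sequences for every ordinal $\alpha$, and more generally for every class of lengths. We then ask how far completeness extends beyond logics determined by length, and find two sharp thresholds. Every extension of the logic of sequences shorter than $\omega^2$ is finitely axiomatizable and complete for finite sequence frames, and these extensions form a lattice isomorphic to that of the normal extensions of $\mathsf{S4.3}$. But the logic of $\omega^2$-sequences has a finitely axiomatized extension which is not the logic of any class of order frames. Finally, classes of sequence frames whose lengths are bounded below $\omega^\omega$ have only countably many logics, all decidable, whereas without such a bound there are continuum many.

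## 1 Introduction

On Stalnaker's (1968) semantics, a conditional is evaluated by finding the first antecedent-world in an ordering. Van Fraassen (1976) obtained such orderings from sequences: the indices are $\omega$-sequences, and each orders its own tails by where they begin. Dorr and Mandelkern (2024) determined what this does to the logic. Sequences of arbitrary ordinal length give $\mathsf{C2.F}$, which adds the axiom Flattening to Stalnaker's $\mathsf{C2}$. Sequences of length $\omega$ give $\mathsf{C2.FS}$, which adds a further axiom, Sequentiality. Adding the McKinsey axiom to these two logics captures sequences of successor length and of finite length, respectively.

They close their discussion of these four logics by asking about the logics of other classes of sequence models. That question is our topic. We first answer it for all classes defined by length. There is one family of axioms $\mathsf{Av}(\alpha)$, for $0<\alpha<\omega^\omega$, such that the logic of any class of lengths is $\mathsf{C2.F}$ plus finitely many of them, which can be read off from the class (Theorem 3.4). The four known logics are special cases.

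One might hope for much more. The modal fragment of $\mathsf{C2.F}$ is $\mathsf{S4.3}$, and every normal extension of $\mathsf{S4.3}$ has the finite model property (Bull 1966) and is finitely axiomatizable (Fine 1971). The best possible completeness theorem for sequence semantics would say the same of every extension of $\mathsf{C2.F}$. We show that this is true for extensions of the logic of sequences shorter than $\omega^2$, which include all extensions of $\mathsf{C2.FS}$ (Theorem 4.1), and that it fails at $\omega^2$ (Theorem 4.2). For arbitrary classes of sequence frames there is a second threshold, at $\omega^\omega$, where decidability is lost (Theorem 5.1).

The closest earlier work, besides Dorr and Mandelkern's, is unpublished. In a footnote they report results of Benjamin Przybocki on axiomatizing classes with a length limit strictly between $\omega$ and $\omega^\omega$. We have not seen those results, and claim no priority for the cases of Corollary 3.5 that they cover. There is also related work in temporal logic, since over ordinals the conditional is interdefinable with reflexive 'until'. For the richer language with strict 'since' and 'until', Venema (1993) axiomatized the class of all well-orders and the natural numbers, and Demri and Rabinovich (2010) showed that satisfiability over a given countable ordinal is decidable in polynomial space. Frame-incomplete conditional logics of other kinds are given by Rosella and Weiss (2026) and, with quantifiers, by Kocurek, Walsh and Weiss (2026).

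## 2 $\mathsf{C2.F}$ and its semantics

Sentences are built from atoms with $\neg$, $\wedge$ and $>$. We abbreviate
$$\Box p:=\neg p>p,\qquad \Diamond p:=\neg\Box\neg p,\qquad p\gg q:=\neg(p>\neg q).$$
The axioms of $\mathsf{C2}$ are the tautologies and the instances of
$$p>p,\qquad (p>q)\to(p\to q),\qquad (p>q)\vee(p>\neg q),$$
$$(p>q)\wedge(q>p)\wedge(p>r)\to(q>r).$$
Its rules are Detachment and Normality: from $(p\wedge q)\to r$, infer $(s>p)\wedge(s>q)\to(s>r)$. The logic $\mathsf{C2.F}$ adds
$$(p>((p\wedge q)>r))\leftrightarrow((p\wedge q)>r).\tag*{\textbf{Flattening}}$$
By a *logic* we mean a set of sentences including $\mathsf{C2.F}$ and closed under the two rules and substitution. $\mathsf L+\Gamma$ is the least logic including $\mathsf L$ and $\Gamma$.

**Definition 2.1.** An *order frame* assigns to each world $w$ a well-ordering $<_w$, beginning with $w$, of a set of worlds, those *accessible* from $w$. Given a valuation, $p>q$ is true at $w$ iff $q$ is true at the first $p$-world in $<_w$ or there is no such world.

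A *sequence frame* is a non-empty set of non-empty ordinal sequences, closed under taking non-empty tails, where $<_\sigma$ orders the tails of $\sigma$ by their first occurrence. The *rooted* frame $F(\sigma)$ consists of the non-empty tails of $\sigma$.

The logic of a class of frames is the set of sentences true at all worlds of its members under all valuations. For a class $K$ of nonzero ordinals, $\Lambda(K)$ is the logic of the frames $F(\sigma)$ with the length of $\sigma$ in $K$. We write $\Lambda(\alpha)$ for $\Lambda(\{\alpha\})$, and $\Lambda({<}\alpha)$ and $\Lambda({\le}\alpha)$ with the evident meanings.

It is often easier to work with positions than with tails. A *model on* a nonzero ordinal $\beta$ values the atoms at the positions $\xi<\beta$, and evaluates $p>q$ at $\xi$ by looking at the least $p$-position $\ge\xi$. A model on $F(\sigma)$ induces a model on the length of $\sigma$, in which each position agrees with the tail beginning there. If $\sigma$ has no repeated terms, every model on its length arises in this way. So $\Lambda(K)$ is the set of sentences true throughout every model on a member of $K$.

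We use the following result of Dorr and Mandelkern (2024, §6).

**Fact 2.2.** $\mathsf{C2.F}$ is the logic of all sequence frames. Equivalently, its theorems are the sentences true at position $0$ in every model on a nonzero ordinal.

## 3 Avoidance

### 3.1 The axioms

Suppose $p$ is true at $\xi$ in a model on $\beta$. The *$p$-run from $\xi$* is the interval $[\xi,\gamma)$, where $\gamma$ is the first later position at which $p$ is false, or $\beta$ if there is none. We say that the run *ends at* $\gamma$. Define
$$\Diamond_pq:=(\neg p\vee q)\gg p,\qquad \Box_pq:=\neg\Diamond_p\neg q,\qquad O(p,q):=p\wedge\Box_p(\Diamond_pq\wedge\Diamond_p\neg q).$$
Thus $\Diamond_pq$ says that $p$ is true and $q$ occurs in the current $p$-run. And $O(p,q)$ says that $q$ oscillates in that run: both $q$ and $\neg q$ occur cofinally in it. If $O(p,q)$ is true at $\xi$, its run from $\xi$ is just the $p$-run from $\xi$. We iterate this construction:
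$$\theta_0:=p_0,\qquad\theta_{k+1}:=O(p_{k+1},\theta_k).$$
For $\gamma>0$, let $e(\gamma)$ be the last exponent in the Cantor normal form of $\gamma$. So $e(\gamma)\ge k$ iff $\gamma$ has the form $\omega^k\cdot\delta$.

**Lemma 3.1.** If a run of an instance of $\theta_k$ ends at $\gamma$, then $e(\gamma)\ge k$.

*Proof.* The case $k=0$ is trivial. If a $\theta_{k+1}$-run ends at $\gamma$, then $\theta_k$-runs end at cofinally many positions below $\gamma$, and $\gamma$ is a limit. By induction $\gamma$ is a limit of multiples of $\omega^k$, and so a multiple of $\omega^{k+1}$. ∎

**Definition 3.2.** Let $\alpha=\omega^{k_1}+\dots+\omega^{k_m}$, where $m\ge1$ and $\omega>k_1\ge\dots\ge k_m$. Let $\theta^i$ be a copy of $\theta_{k_i}$, with different atoms for different $i$. Put
$$P^m:=\Diamond\Box\theta^m,\qquad P^i:=\Diamond\big(\theta^i\wedge(\neg\theta^i\gg P^{i+1})\big)\quad(i<m),$$
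and let $P_\alpha$ be $P^1$. Our axiom is
$$\mathsf{Av}(\alpha):=\neg P_\alpha.\tag*{\textbf{Avoidance}}$$

An instance of $P_\alpha$ is true at $0$ in a model on $\beta$ iff there are $\gamma_1<\dots<\gamma_m=\beta$ such that a run of the corresponding instance of $\theta^i$ ends at $\gamma_i$. Write
$$\alpha\preceq\beta\quad\text{iff}\quad\alpha\le\beta\text{ and }e(\alpha)\le e(\beta).$$

**Lemma 3.3.** $\mathsf{Av}(\alpha)\in\Lambda(\beta)$ iff $\alpha\not\preceq\beta$.

*Proof.* If $P_\alpha$ is true anywhere in a model on $\beta$, it is true at $0$. Take $\gamma_1<\dots<\gamma_m=\beta$ as above, with $\gamma_0=0$. By Lemma 3.1, $e(\gamma_i)\ge k_i$, so $[\gamma_{i-1},\gamma_i)$ has order type at least $\omega^{k_i}$. Hence $\alpha\preceq\beta$.

Conversely, suppose $\alpha\preceq\beta$. Put $\gamma_i=\omega^{k_1}+\dots+\omega^{k_i}$ for $i<m$, and $\gamma_m=\beta$. Value the atoms of $\theta^i$ as follows. Make $p_{k_i}$ true exactly on $[\gamma_{i-1},\gamma_i)$. For $j<k_i$, make $p_j$ true at those $\xi$ in this interval whose Cantor normal form has an even coefficient of $\omega^j$. Each such $p_j$-run ends at the next multiple of $\omega^j$, and $e(\gamma_i)\ge k_i$. So by induction $\theta_j$ coincides with $p_j$ for all $j\le k_i$. Thus $P_\alpha$ is true at $0$. ∎

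### 3.2 The logic of a class of lengths

Say that $K$ *omits* $\alpha$ if $0<\alpha<\omega^\omega$ and there is no $\beta\in K$ with $\alpha\preceq\beta$. Let $E(K)$ be the set of $\preceq$-minimal ordinals that $K$ omits. Every omitted ordinal lies $\preceq$-above a member of $E(K)$.

The set $E(K)$ is finite. Its members have distinct last exponents, and of any two, the one with the greater last exponent is the smaller ordinal. So infinitely many members would give an infinite descending sequence.

**Theorem 3.4.** For every class $K$ of nonzero ordinals,
$$\Lambda(K)=\mathsf{C2.F}+\{\mathsf{Av}(\alpha):\alpha\in E(K)\}.$$

Soundness follows from Lemma 3.3, and completeness is proved in Appendix B. The same lemma shows that two classes have the same logic only if they omit the same ordinals, so the theorem classifies these logics exactly. Computing the omitted ordinals in particular cases gives:

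**Corollary 3.5.** Each logic below is obtained by adding the listed axioms to $\mathsf{C2.F}$.

| Logic | Condition | Axioms |
|---|---|---|
| $\Lambda(\alpha)$ | $0<\alpha<\omega^\omega$ | $\mathsf{Av}(\alpha+1)$, $\mathsf{Av}(\omega^{e(\alpha)+1})$ |
| $\Lambda(\alpha)$ | $\alpha\ge\omega^\omega$, $e(\alpha)$ finite | $\mathsf{Av}(\omega^{e(\alpha)+1})$ |
| $\Lambda(\alpha)$ | $e(\alpha)$ infinite | none |
| $\Lambda({\le}\alpha)$ | $0<\alpha<\omega^\omega$ | $\mathsf{Av}(\alpha+1)$ |
| $\Lambda({<}\alpha)$ | $1<\alpha<\omega^\omega$ | $\mathsf{Av}(\alpha)$, $\mathsf{Av}(\alpha+1)$ |

In particular, $\mathsf{C2.FS}$ is $\mathsf{C2.F}+\mathsf{Av}(\omega+1)$. The logic of successor lengths is $\mathsf{C2.F}+\mathsf{Av}(\omega)$, and the logic of finite lengths has both axioms.

## 4 Sequences shorter than $\omega^2$

A logic need not be determined by lengths: it might, for instance, limit the number of distinct tails. Below $\omega^2$ we can nevertheless describe all the possibilities. The *modal fragment* of a logic consists of its theorems built from atoms with the Boolean connectives and $\Box$.

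**Theorem 4.1.** Every logic including $\Lambda({<}\omega^2)$ is the logic of a class of finite sequence frames, is finitely axiomatizable, and is decidable. Taking modal fragments is an isomorphism from the lattice of these logics onto the lattice of normal extensions of $\mathsf{S4.3}$. Its inverse is $\mathsf M\mapsto\Lambda({<}\omega^2)+\mathsf M$.

The proof is in Appendix C. One consequence is that every strengthening of $\mathsf{C2.FS}$ can be obtained by adding purely modal axioms to it.

### 4.1 The failure of completeness at $\omega^2$

Write $\theta$ for $\theta_1$, let $q$ and $r$ be new atoms, and put
$$H:=r\wedge\Big(\neg r\gg\big(\Box\neg r\wedge\theta_2\wedge q\wedge(\theta>(\neg\theta>\neg q))\big)\Big),$$
$$\mu:=(\neg q\vee\theta)>\neg\Diamond_{\neg\theta}\,q.$$
Consider the axiom
$$H\to\big(\neg r>(\neg\mu\wedge\Diamond(q\wedge\mu))\big).\tag*{\textbf{Echo}}$$
Roughly, $H$ says that $q$ distinguishes the first world after the start from the first world after a limit. Echo says that $q$ must then be true at two different worlds, one with $\mu$ and one without.

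**Theorem 4.2.** $\Lambda(\omega^2)+\text{Echo}$ is finitely axiomatizable, but is not the logic of any class of order frames.

*Proof.* Finite axiomatizability follows from Corollary 3.5. Appendix D shows that $\neg H$ is not a theorem. It remains to show that $\neg H$ is valid on every order frame that validates Echo.

Suppose $H$ is true at $w$ in a model on such a frame, and let $x$ be the first $\neg r$-world in $<_w$. Then $q$ is true at $x$. Change the valuation so that $q$ is true only at $x$. Since $q$ does not occur in $\theta$ or $\theta_2$, and we have only shrunk its extension, $H$ is still true at $w$. By Echo, $\mu$ is false at $x$ but true at some $q$-world. This is impossible, since $x$ is the only $q$-world. ∎

As with the incomplete modal logics of Thomason (1974) and Fine (1974a), the argument exploits a set which is available to valuations on a frame but is not definable in the models witnessing consistency.

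Since $\Lambda({<}\lambda)\subseteq\Lambda(\omega^2)$ when $\lambda>\omega^2$, we have:

**Corollary 4.3.** Every extension of $\Lambda({<}\lambda)$ is the logic of a class of order frames iff $\lambda\le\omega^2$.

## 5 Arbitrary classes of sequence frames

Theorem 4.2 concerns a logic given by axioms. If we start from a class of frames instead, good behavior lasts longer.

**Theorem 5.1.** Consider classes of sequence frames all of whose sequences are shorter than $\lambda$.

(a) If $\lambda<\omega^\omega$, these classes have only countably many logics. Each is decidable and is the logic of a class of finite sequence frames.

(b) If $\lambda\ge\omega^\omega$, they have continuum many logics, even if we admit only finite frames. So some of these logics are not recursively axiomatizable.

The two parts are proved in Appendices E and F. Part (b) shows that the restriction in Theorem 3.4 to classes defined by length cannot simply be dropped.

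## 6 Conclusion

Every class of lengths has a finitely axiomatizable logic, and the Avoidance axioms suffice for all of them. For logics in general, completeness is guaranteed exactly below $\omega^2$. For classes of frames in general, decidability is guaranteed exactly when the lengths are bounded below $\omega^\omega$. We have not settled whether the logics in Theorem 5.1(a) are always finitely axiomatizable when $\omega^2<\lambda<\omega^\omega$.

## Appendix A. Preliminaries

### Types

Fix a sentence $\varphi$. The *type* of a position in a model is the set of subsentences of $\varphi$ true there. Let $N$ be the number of types realized in models on ordinals. We identify a type with the conjunction that describes it, and a set of types with the disjunction of its members.

For a sequence of types $(t_\xi)_{\xi<\beta}$ and $0<\gamma\le\beta$, let $\mathrm{Cof}(\gamma)$ be the set of types occurring cofinally below $\gamma$. Thus $\mathrm{Cof}(\xi+1)=\{t_\xi\}$. Let $t_\beta$ be an end marker, which counts as containing every conditional.

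For a set $A$ of types, write $A\rightsquigarrow t$ if the following holds: for every subsentence $p>q$ of $\varphi$ such that $p$ belongs to no member of $A$, some member of $A$ agrees with $t$ on $p>q$. This relation is preserved by enlarging $A$, and holds whenever $t\in A$.

The sequence is *coherent* if $\mathrm{Cof}(\gamma)\rightsquigarrow t_\gamma$ whenever $0<\gamma\le\beta$. It is *internally coherent* if this holds whenever $0<\gamma<\beta$. These are versions of the usual Hintikka sequences (cf. Demri and Rabinovich 2010).

**Lemma A.1.** (a) In a model, if $A$ contains all types on a non-empty interval $[\xi,\gamma)$, then $A\rightsquigarrow t_\gamma$. In particular, the sequence of types is coherent.

(b) A coherent sequence is the sequence of types of the model whose valuation it specifies.

*Proof.* (a) If $p$ is false throughout $[\xi,\gamma)$, then $p>q$ has the same value at $\xi$ as at $\gamma$, and is true at $\xi$ if $\gamma=\beta$.

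(b) Use induction on subsentences; only $p>q$ needs attention. Given $\xi$, let $\zeta$ be the first position $\ge\xi$ whose type contains $p$, or $\beta$ if there is none. Coherence shows, by induction on $\gamma\in[\xi,\zeta]$, that $t_\gamma$ agrees with $t_\xi$ on $p>q$. And $t_\zeta$ contains $p>q$ iff $\zeta=\beta$ or $q\in t_\zeta$. ∎

### Phases

Let $\mathcal M$ be a model on $\beta$ with $\varphi$ true at $0$. Set $\gamma_0=0$. As long as $\gamma_{i-1}<\beta$, define
$$s_i:=t_{\gamma_{i-1}},\qquad\gamma_i:=\sup\{\xi+1:t_\xi=s_i\},\qquad A_i:=\mathrm{Cof}(\gamma_i).$$
The $s_i$ are distinct, so we reach $\gamma_m=\beta$ for some $m\le N$. Call $[\gamma_{i-1},\gamma_i)$ the $i$th *phase*. Note that $s_i\in A_i$, and that $\Diamond s_i$ is true exactly below $\gamma_i$.

**Lemma A.2.** For each $i\le m$, let $w_i$ be an internally coherent sequence which begins with $s_i$ and whose set of cofinal types is $A_i$. Then $w_1+\dots+w_{m-1}$, followed by any nonzero ordinal number of copies of $w_m$, is coherent. So it specifies a model with $\varphi$ true at $0$.

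*Proof.* By Lemma A.1(a), $A_i\rightsquigarrow t_{\gamma_i}$, and $t_{\gamma_i}$ is $s_{i+1}$ or the end marker. After any nonzero number of copies of $w_m$, the cofinal types include $A_m$, and what comes next is either $s_m\in A_m$ or the end marker. ∎

### Reductions

A *reduction* is a surjection $f$ between order frames such that, for every $w$, listing the values of $f$ along $<_w$ and deleting repetitions gives $<_{f(w)}$. If we pull a valuation back along $f$, then $w$ and $f(w)$ verify the same sentences, by induction on sentences. So reductions preserve validity.

We adapt the frame formulas of Jankov and Fine (see Fine 1974b). Let $G$ be a finite rooted sequence frame with root $g$. Take an atom $p_x$ for each $x\in G$, and put $p_X:=\bigvee_{x\in X}p_x$. Let $\chi_G$ be the conjunction of:

- $p_g$, and the necessitation of 'exactly one $p_x$ is true';
- $\Box(p_x\to(p_X\gg p_y))$, whenever $y$ is the first member of $X$ in $<_x$;
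- $\Box(p_x\to\neg\Diamond p_X)$, whenever no member of $X$ is accessible from $x$.

In a model on a sequence frame, $\chi_G$ is true at $\sigma$ iff the atoms $p_x$ define a reduction of $F(\sigma)$ onto $G$ taking $\sigma$ to $g$.

**Lemma A.3.** If an instance of $\chi_G$ is consistent with a logic $\mathsf L$, then $G$ validates $\mathsf L$.

*Proof.* Suppose $\psi\in\mathsf L$ is false somewhere in $G$ under a valuation $V$. Obtain $\psi^*$ by replacing each atom $a$ with $p_{V(a)}$. Then $\chi_G\to\Diamond\neg\psi^*$ is valid on all sequence frames, and so is in $\mathsf{C2.F}$. Since $\Box\psi^*\in\mathsf L$, we have $\neg\chi_G\in\mathsf L$, along with all its instances. ∎

## Appendix B. Completeness for Avoidance

Fix $\varphi$ and $\mathcal M$ as in Appendix A. We will replace each phase by a sequence which is no longer than sentences true in $\mathcal M$ can certify.

Let $S$ be the finite set consisting of all disjunctions of types and all sentences $\Diamond t$, for $t$ a type. An *$S$-instance* of a sentence results from substituting members of $S$ for its atoms. Call $\gamma\le\beta$ *$k$-visible* if some $S$-instance of $\theta_k$ has a run ending at $\gamma$.

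**Lemma B.1.** If $\gamma$ is $k$-visible and $l<k$, then $\gamma$ is $l$-visible, and so are cofinally many ordinals below $\gamma$.

*Proof.* It suffices to treat $l=k-1$. Suppose a run of $O(p,\theta_l)$ ends at $\gamma$, where we suppress the substitution. Then $\theta_l$-runs end cofinally below $\gamma$. If $l=0$, the sentence $p$ shows that $\gamma$ is $0$-visible. If $l>0$, then $\theta_{l-1}$ oscillates within each of those runs, so $O(p,\theta_{l-1})$ has a run ending at $\gamma$. ∎

**Lemma B.2.** For each phase $i$ there is a finite $h$ such that $\gamma_i$ is $h$-visible and some $w_i$ as in Lemma A.2 has length $\omega^h$.

*Proof.* Write $\gamma=\gamma_i$ and $A=A_i$. If $A=\{s_i\}$, take $h=0$ and $w_i=\langle s_i\rangle$; the run of $\Diamond s_i$ ends at $\gamma$. Otherwise choose an interval $I=[\delta,\gamma)$ on which only types in $A$ occur.

For $\varnothing\ne B\subsetneq A$, write $B\to t$ if some $B$-run starting in $I$ ends at a position of type $t$. Every such run ends within $I$, since $A\setminus B$ occurs cofinally. By Lemma A.1(a), $B\to t$ implies $B\rightsquigarrow t$.

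We define partitions of $A$, in the manner of the hierarchy of cycles of Freidlin and Wentzell (1984, ch. 6). Let $\Pi_0$ consist of the singletons. If $\Pi_j\ne\{A\}$, let $G_j$ be the directed graph on $\Pi_j$ with an arrow from $B$ to $C$ iff $B\to t$ for some $t\in C$. Obtain $\Pi_{j+1}$ by merging each strongly connected component of $G_j$. Every vertex has an arrow to another vertex, so $\Pi_{j+1}$ is strictly coarser than $\Pi_j$. Hence there is a least $k\ge1$ with $\Pi_k=\{A\}$.

*Claim 1. For each $B\in\Pi_j$ there is $h\le j$ such that every $t\in B$ begins an internally coherent sequence $w(B,t)$ of length $\omega^h$, whose terms lie in $B$ and in which every member of $B$ is cofinal.*

For $j=0$, use $\langle t\rangle$. For the induction step we may suppose that $B\in\Pi_{j+1}$ is the union of a component of $G_j$ with at least two vertices. Choose a closed walk $B_0,B_1,\dots,B_r=B_0$ through all these vertices, with $t\in B_0$, and choose $u_a\in B_a$ with $B_{a-1}\to u_a$. Put
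$$w(B,t):=w(B_0,t)+\big(w(B_1,u_1)+\dots+w(B_r,u_r)\big)^\omega,$$
where the superscript denotes $\omega$-fold repetition. This is coherent at the joins because $B_{a-1}\rightsquigarrow u_a$. Its length is $\omega^{h'+1}$, where $h'$ is the greatest exponent belonging to a vertex of the component.

*Claim 2. Let $j<k$ and $\delta<\zeta\le\gamma$, and suppose $p\in S$ has a run ending at $\zeta$. If $\mathrm{Cof}(\zeta)$ meets two members of $\Pi_j$, then some $S$-instance of $\theta_{j+1}$, with $p$ in place of $p_{j+1}$, has a run ending at $\zeta$.*

For $j=0$, use $O(p,t)$ for any $t\in\mathrm{Cof}(\zeta)$. Assume the claim for $j$, and suppose $\mathrm{Cof}(\zeta)$ meets distinct $C,C'\in\Pi_{j+1}$. These come from distinct components of $G_j$, so we may suppose that $C'$ is not reachable from $C$. Let $Z$ be the union of the vertices of $G_j$ reachable from $C$, including those within $C$. Both $Z$ and $\neg Z$ occur cofinally below $\zeta$. So there are cofinally many $\eta<\zeta$ at which a $Z$-run starting in $I$ ends.

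For such an $\eta$, the set $\mathrm{Cof}(\eta)$ must meet two members of $\Pi_j$. For if it were included in a single member $B$, we would have $B\subseteq Z$ and $B\to t_\eta$, whence $t_\eta\in Z$. So by the induction hypothesis, applied with $Z$ as $p$, some $S$-instance of $\theta_{j+1}$ has a run ending at $\eta$.

There are only finitely many $S$-instances of $\theta_{j+1}$, so a single instance $\vartheta$ serves for cofinally many $\eta$. Then $\vartheta$ and $\neg\vartheta$ both occur cofinally below $\zeta$, and $O(p,\vartheta)$ has a run ending at $\zeta$. This proves Claim 2.

Apply Claim 2 with $j=k-1$, $\zeta=\gamma$ and $p=\Diamond s_i$. It shows that $\gamma$ is $k$-visible. Claim 1 gives $w_i=w(A,s_i)$, of length $\omega^h$ with $h\le k$. By Lemma B.1, $\gamma$ is $h$-visible. ∎

**Lemma B.3.** There is a nonzero $\alpha<\omega^\omega$ such that:

(a) $\varphi$ is satisfiable on every $\beta'$ with $\alpha\preceq\beta'$;

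(b) for every nonzero $\alpha'\preceq\alpha$, some $S$-instance of $P_{\alpha'}$ is true at $0$ in $\mathcal M$.

*Proof.* Take the $w_i$ from Lemma B.2, with lengths $\omega^{h_i}$, and let $\alpha=\omega^{h_1}+\dots+\omega^{h_m}$. Then $e(\alpha)=h_m$.

(a) If $\alpha\preceq\beta'$, then $\beta'=\omega^{h_1}+\dots+\omega^{h_{m-1}}+\omega^{h_m}\cdot\xi$ for some $\xi>0$. Apply Lemma A.2.

(b) Discard each summand of $\alpha$ that precedes a larger one. This leaves the normal form $\alpha=\omega^{k_1}+\dots+\omega^{k_n}$, together with ordinals $\zeta_1<\dots<\zeta_n=\beta$ such that $\zeta_i$ is $k_i$-visible. Let $\alpha'=\omega^{l_1}+\dots+\omega^{l_r}$ in normal form. We need $\eta_1<\dots<\eta_r=\beta$ with $\eta_i$ being $l_i$-visible.

Since $l_r\le k_n$, Lemma B.1 shows that $\beta$ is $l_r$-visible. For the other points, note that $\omega^{l_1}+\dots+\omega^{l_{r-1}}<\alpha$. So there are two cases.

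- The list $l_1,\dots,l_{r-1}$ is a proper initial segment of $k_1,\dots,k_n$. Take $\eta_i=\zeta_i$ for $i<r$.
- The lists first differ at some $a<r$, with $l_a<k_a$. Take $\eta_i=\zeta_i$ for $i<a$. All the remaining exponents are less than $k_a$, so Lemma B.1 lets us choose $\eta_a,\dots,\eta_{r-1}$ successively, above the points already chosen and below $\zeta_a$. ∎

*Proof of completeness in Theorem 3.4.* Suppose $\neg\varphi\in\Lambda(K)$. Let $\Delta$ be the finite set of all $S$-instances of the sentences $P_{\alpha'}$ with $\alpha'\in E(K)$.

Take any model on any ordinal with $\varphi$ true at $0$, and take $\alpha$ from Lemma B.3. By (a), $K$ omits $\alpha$. So $\alpha'\preceq\alpha$ for some $\alpha'\in E(K)$, and by (b) a member of $\Delta$ is true at $0$.

By Fact 2.2, $\varphi\to\bigvee\Delta$ is therefore a theorem of $\mathsf{C2.F}$. The Avoidance axioms for $E(K)$ refute every member of $\Delta$, and so prove $\neg\varphi$. ∎

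## Appendix C. Completeness below $\omega^2$

For a non-empty list $\mathbf n=(n_1,\dots,n_m)$ of positive integers, let $F_{\mathbf n}:=F(c_1+\dots+c_m)$, where
$$c_i:=\begin{cases}\langle(i,0)\rangle&\text{if }n_i=1,\\ \langle(i,0),\dots,(i,n_i-1)\rangle^\omega&\text{otherwise.}\end{cases}$$
Each tail is determined by its first term, which we use as its name. The frame is finite and validates $\Lambda({<}\omega^2)$. Under accessibility it is a chain of clusters of sizes $n_1,\dots,n_m$, which we call *the chain $\mathbf n$*.

**Lemma C.1.** For each $\varphi$ there is a finite set $\Delta$, consisting of instances of sentences $\chi_{F_{\mathbf n}}$ with $\varphi$ satisfiable in $F_{\mathbf n}$, such that $\varphi\to\bigvee\Delta\in\Lambda({<}\omega^2)$.

*Proof.* Let $\varphi$ be true at $0$ in a model on $\beta<\omega^2$. We find $\mathbf n$ such that $\varphi$ is satisfiable in $F_{\mathbf n}$, and sentences which define a reduction of $\beta$ onto $F_{\mathbf n}$ taking $0$ to the root. The list and the sentences will have size bounded in terms of $\varphi$, and the sentences will use only its atoms. This suffices.

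The $i$th phase is defined by $D_i:=\Diamond s_i\wedge\neg\Diamond s_{i-1}$, omitting the second conjunct when $i=1$. If $A_i=\{s_i\}$, put $n_i=1$ and $w_i=\langle s_i\rangle$, and send the whole phase to $(i,0)$.

Otherwise $\gamma_i$ is a limit, so the phase has a final segment $I$ of order type $\omega$. Let $u$ be the infinite word of types on $I$, with consecutive repetitions merged. Shrink $I$ so that every factor (contiguous subword) of $u$ of length at most $N^2+1$ occurs infinitely often.

*Step 1: choosing $n_i$.* Draw an arrow from $t$ to $t'$ when $tt'$ is a factor of $u$; then $\{t\}\rightsquigarrow t'$. This graph on $A_i$ is strongly connected, so it has a closed walk of length at most $N^2$ through all its vertices.

Let $c(l)$ be the number of factors of length $l$. Following Morse and Hedlund (1938), we distinguish two cases. If $c(l)<c(l+1)$ for all $l\le N^2$, then $c(N^2)\ge N^2$. Otherwise $c(l)=c(l+1)$ for some $l\le N^2$, and each factor of length $l$ has a unique continuation. Since all these factors recur, they succeed one another in a single cycle. So $u$ has period $c(l)$, and one period is a closed walk through all of $A_i$.

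In either case there are $l\le N^2$ and a closed walk through all of $A_i$ whose length $n$ satisfies $2\le n\le c(l)$. Put $n_i=n$, and let $w_i$ be the $\omega$-fold repetition of this walk, started at $s_i$.

The sentence $t_1\wedge(\neg t_1\gg(t_2\wedge(\neg t_2\gg\cdots t_l)))$ says, on $I$, that the current factor is $t_1\dots t_l$. By grouping the factors we get sentences $Q_1,\dots,Q_n$ which partition $I$, each true infinitely often.

*Step 2: defining a cycle on $I$.* From each position, one of the $Q_a$ is the last to appear. Renumber them so that $Q_1$ is the last to appear from infinitely many positions. Let $h(\xi)$ be $1$ plus the number of $a\ge2$ such that $\Diamond_{\neg Q_1}Q_a$ is true at $\xi$. Then $h=1$ exactly on $Q_1$, and $h=n$ infinitely often. Moreover, if $h(\xi)>1$, then $h(\xi+1)$ is $h(\xi)$ or $h(\xi)-1$.

Let $g(\xi)=n$ if $h(\xi)=n$. Otherwise let $g(\xi)$ be the maximum of $h$ on the run of $h\ne n$ from $\xi$. The values of $h$, and hence those of $g$, are defined by sentences of bounded size. There are three cases for a step from $\xi$ to $\xi+1$.

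- If $h(\xi)=n$, then $g(\xi+1)$ is $n$ or $n-1$.
- If $h(\xi)<n=h(\xi+1)$, then $h(\xi)=1$, and $g$ passes from $1$ to $n$.
- If both values are less than $n$, then $g(\xi)=\max(h(\xi),g(\xi+1))$. Since $g(\xi+1)\ge h(\xi+1)\ge h(\xi)-1$, the value of $g$ stays fixed or drops by one.

As $g$ is not eventually constant, it runs cyclically through $n,n-1,\dots,1$. So we have sentences $C_j$, for $j$ modulo $n$, which partition $I$ and succeed one another cyclically.

*Step 3: extending to the phase.* Let $\Gamma$ say that exactly one $C_j$ is true and that, for each $j$,
$$C_j\to\big(\neg C_j\gg(D_i\wedge C_{j+1})\big).$$
Then $E:=D_i\wedge\Box_{D_i}\Gamma$ defines a final segment of the phase which includes $I$. Send a position of the phase to $(i,j)$ when $E>C_j$ is true there, shifting the indices $j$ so that the first position goes to $(i,0)$. From any position sent to $(i,j)$, the values first appear in the cyclic order $(i,j),(i,j+1),\dots$, and all appear before the phase ends.

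Together these maps form the required reduction. Finally, label the terms of $c_i$ by the corresponding terms of $w_i$. By Lemma A.2 this gives a valuation on $F_{\mathbf n}$ making $\varphi$ true at the root. ∎

*Proof of Theorem 4.1.* Let $\mathsf L\supseteq\Lambda({<}\omega^2)$, and let $D(\mathsf L)$ be the set of $\mathbf n$ such that $F_{\mathbf n}$ validates $\mathsf L$. If $\varphi$ is $\mathsf L$-consistent, so is some member of the set $\Delta$ in Lemma C.1. By Lemma A.3, $\varphi$ is satisfiable in $F_{\mathbf n}$ for some $\mathbf n\in D(\mathsf L)$. So $\mathsf L$ is the logic of these finite frames.

Write $\mathbf n'\le\mathbf n$ if $\mathbf n'$ is termwise at most some subsequence of $\mathbf n$ that includes the last term. In that case $F_{\mathbf n}$ reduces to $F_{\mathbf n'}$: choose the required number of worlds from each cluster in the subsequence, and send every world to the first chosen world in its ordering. So $D(\mathsf L)$ is downward closed.

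Conversely, suppose the chain $\mathbf n'$ is a p-morphic image of a generated subframe of the chain $\mathbf n$. For each cluster of the image, the last cluster containing one of its preimages maps onto it. These clusters come in the right order and include the final cluster. So $\mathbf n'\le\mathbf n$.

Let $\mathsf M$ be the modal fragment of $\mathsf L$. It is the modal logic of the chains in $D(\mathsf L)$. For each finite rooted transitive Kripke frame $G$ there is a modal sentence which is refutable on a transitive frame iff $G$ is a p-morphic image of a generated subframe of that frame (Fine 1974b). Hence the chain $\mathbf n$ validates $\mathsf M$ only if $\mathbf n\in D(\mathsf L)$. So $\mathsf L$ and $\Lambda({<}\omega^2)+\mathsf M$ have the same set $D$, and are equal by the first paragraph.

Now let $\mathsf M$ be any normal extension of $\mathsf{S4.3}$. By Bull (1966), it is the logic of the finite chains of clusters that validate it. These are exactly the chains in $D(\Lambda({<}\omega^2)+\mathsf M)$. So $\mathsf M$ is the modal fragment of $\Lambda({<}\omega^2)+\mathsf M$. The two maps are therefore inverse, and both preserve inclusion.

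Every normal extension of $\mathsf{S4.3}$ is finitely axiomatizable (Fine 1971), and so is $\Lambda({<}\omega^2)$. Hence so is $\mathsf L$. We can decide $\mathsf L$ by searching in parallel for a proof and for a countermodel on some $F_{\mathbf n}$ that validates its axioms. ∎

## Appendix D. The consistency of $H$ with Echo

For $n\ge2$, consider the following sequence of length $\omega^2$:
$$\langle z,y_{n-1},\dots,y_1\rangle+\langle u,v\rangle^\omega+\big(\langle y_n,\dots,y_1\rangle+\langle u,v\rangle^\omega\big)^\omega.$$
Its tails are determined by their first terms, which we again use as names. Define a model $\mathcal M_n$ on them as follows:

- $r$ is true only at $z$, and $p_2$ is true everywhere;
- $p_1$ is true just at $u$ and $v$, and $p_0$ just at $u$;
- $q$ is true just at those $y_j$ with $n-j$ odd;
- all other atoms are false.

Then $\theta$ is true just at $u$ and $v$, and $H$ is true at $z$.

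**Lemma D.1.** For each sentence there is $d\ge1$, independent of $n$, such that $y_j$ and $y_{j+2}$ agree on that sentence in $\mathcal M_n$ whenever $d\le j\le n-2$.

*Proof.* Atoms and Boolean connectives are immediate. Suppose $d$ works for both $a$ and $b$; we show that $d+1$ works for $a>b$.

If $a$ is true at no $y_j$ with $j\ge d$, then all these worlds have the same first $a$-world, or all have none. Otherwise, let $d+1\le j\le n-2$. The first $a$-world from $y_j$ is $y_j$ or $y_{j-1}$, and the first from $y_{j+2}$ is correspondingly $y_{j+2}$ or $y_{j+1}$. These agree on $b$. ∎

**Lemma D.2.** Each instance of Echo is true throughout $\mathcal M_n$ for all sufficiently large $n$.

*Proof.* We keep the letters $H,r,q,\theta,\theta_2,\mu$ for their substitution instances. Take $d$ from Lemma D.1 to work for $q$ and $\theta$, and let $n\ge d+4$.

Suppose $H$ is true at $w$, and let $x$ be the first $\neg r$-world from $w$. Then $x\ne z$, since $z$ is accessible only from itself. So $x$ accesses every world other than $z$. As $\Box\neg r$ is true at $x$, we must have $w=z$ and $x=y_{n-1}$.

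Since $\theta_2$ is true at $x$, Lemma 3.1 shows that its run extends to $\omega^2$. So $\theta$ and $\neg\theta$ both occur cofinally in $\omega^2$. By the same lemma, every $\theta$-run ends at a limit position, and all limit positions below $\omega^2$ carry $y_n$. It follows that $\theta$ is true at $u$ and $v$, and that for some $a$ with $0\le a<n$ it is true at $y_j$ iff $j\le a$. Moreover $a\le d$: otherwise $\theta$ would hold at $y_d$ and $y_{d+1}$, and hence at $y_n$.

Thus $H$ tells us that $q$ is true at $y_{n-1}$ and false at $y_n$. By the choice of $d$, it is false at $y_{n-2}$ and true at $y_{n-3}$. Since $n-3>a$, the sentence $\mu$ is false at $x$.

Let $b$ be the least index greater than $a$ with $q$ true at $y_b$. The world immediately after $y_b$ verifies $\neg q\vee\theta$ and falsifies $\Diamond_{\neg\theta}q$. So $q\wedge\mu$ is true at $y_b$, which is accessible from $x$. ∎

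Consider the set of sentences each of whose instances is true throughout $\mathcal M_n$ for all sufficiently large $n$. This set is closed under Detachment, Normality and substitution, and includes $\Lambda(\omega^2)$. It contains Echo by Lemma D.2, and it does not contain $\neg H$. This completes the proof of Theorem 4.2.

## Appendix E. Bounded lengths

**Definition E.1.** A *$k$-system* is a set $X$ together with:

- for each $x\in X$, a sequence $\sigma_x$ over $X$ of length $\omega^k$, beginning with $x$, such that any tail of $\sigma_x$ beginning with $y$ is $\sigma_y$;
- a list of *entries* $x_1,\dots,x_m$, such that every element of $X$ occurs in some $\sigma_{x_i}$.

Identifying $x$ with $\sigma_x$ makes $X$ a sequence frame. Reductions of systems are required to send the $i$th entry to the $i$th entry.

Every $F(\sigma)$ with $\sigma$ of length at most $\omega^n$ is isomorphic to an $n$-system with one entry. To see this, first rename each term of $\sigma$ by the tail that begins there. Let $\omega^k$ be the least length of a non-empty tail, and repeat each term whose tail has that length $\omega^{n-k}$ times. The result has length $\omega^n$, its tails are determined by their first terms, and the orders of first occurrence are unchanged.

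### Decomposing a system

For $k\ge1$, let $\tau_x$ be the initial segment of $\sigma_x$ of length $\omega^{k-1}$, and let $Jx$ be the next term. Then
$$\sigma_x=\tau_x+\tau_{Jx}+\tau_{JJx}+\cdots,$$
and $J$ is constant on the terms of $\tau_x$. Call the points $J^j(x_i)$, for $j\ge0$, *stations*. Each non-empty set $J^{-1}(z)$, with the sequences $\tau_x$, is a $(k-1)$-system whose entries are the stations in it. We call it a *piece*, with *exit* $z$. Conversely, the displayed equation recovers the system from its pieces and their exits.

A piece is *special* if it contains an entry of $X$ or more than one station, and *ordinary* otherwise. If we add the orbits of $x_1,\dots,x_m$ one at a time, each orbit creates at most one new merger, by running into itself or an earlier orbit. So there are at most $2m$ special pieces, each with at most $m+1$ stations.

From the exit of each special piece there runs a *path* of ordinary pieces. It is either infinite, or finite (possibly empty) and ends at a station of a special piece. Every ordinary piece lies on exactly one path.

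Each of the following operations yields a reduction of $X$ onto a $k$-system.

1. Replace pieces by their images under reductions.
2. Delete ordinary pieces, leaving infinitely many on each infinite path. Send each element of a deleted piece to the next surviving station, and redirect exits accordingly.
3. If the pieces on an infinite path eventually repeat periodically up to isomorphism, identify them modulo the period.

This is because the order of first occurrences in a concatenation depends only on the orders in its summands. Operation 2 merely turns some summands into repetitions of the next surviving term.

**Lemma E.2.** For fixed $k$ and $m$, every infinite sequence of finite $k$-systems with $m$ entries has a member which is the image of a later member under a reduction. That is, these systems are well-quasi-ordered by reduction.

*Proof.* Use induction on $k$. For $k=0$ there are finitely many systems up to isomorphism.

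For $k\ge1$, pass to a subsequence in which the following data are constant: the number of special pieces, their numbers of stations, the locations of the entries, and the endpoints of the paths. Each system is then specified by a fixed number of special pieces and a fixed number of finite lists of ordinary pieces.

Finite products of well-quasi-orders are well-quasi-ordered, and so are finite lists over a well-quasi-order, under embedding (Higman 1952). By the induction hypothesis, some system is thus obtained from a later one by operations 2 and 1. ∎

Fix $\varphi$. Call a labeling of a system by types *good* if the labels along each $\sigma_x$ are internally coherent. The *profile* of a labeled sequence consists of its first label, its set of labels, and its set of cofinal labels.

**Lemma E.3.** There is a computable bound $b(N,k,m)$ such that every $k$-system with $m$ entries and a good labeling reduces to a $k$-system of size at most $b(N,k,m)$, which has a good labeling with the same profile at each entry. (The reduction need not preserve labels.)

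*Proof.* For $k=0$ the system has at most $m$ elements. For $k\ge1$, a labeling is good iff it is good on each piece and, for each station $y$, the cofinal labels of $\tau_y$ bear $\rightsquigarrow$ to the label of $Jy$. So we may first apply the induction hypothesis to every piece, by operation 1. It remains to shorten the paths.

Consider a finite stretch of ordinary pieces. Mark at most $N$ of them, which together contain every label in the stretch. Whenever two stations have the same label and the pieces leading from the first to the second are unmarked, delete those pieces. Eventually at most $(N+1)^2$ pieces remain. This preserves the stretch's first label, its set of labels, and the exit label of every surviving piece. So it preserves goodness. Since a sequence from an entry traverses any path it meets in full, it also preserves the profiles. This deals with finite paths.

On an infinite path, let the *kind* of a piece be its labeled isomorphism type together with the label of its exit. There are finitely many kinds. Go far enough along the path that all remaining kinds recur infinitely often. From there choose a finite stretch that contains all these kinds, and whose final exit has the same label as its first station.

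Shortening a copy of this stretch as above gives a bounded list of recurring kinds $\kappa_1,\dots,\kappa_r$. Together they contain all the cofinal labels of the path. The exit label of each is the station label of the next, cyclically, and $\kappa_1$ has the label of the stretch's first station. From that station on, use operation 2 to retain pieces of kinds $\kappa_1,\dots,\kappa_r,\kappa_1,\dots$ in turn. Close them into a cycle by operation 3, and shorten the finite initial part of the path as before. Goodness and profiles are preserved, and the number of pieces is now bounded. ∎

*Proof of Theorem 5.1(a).* Choose $n$ with $\lambda\le\omega^n$, and let $\mathsf L$ be the logic of the given class. Let $D$ be the set of finite $n$-systems with one entry, up to isomorphism, that validate $\mathsf L$.

If $\varphi$ is $\mathsf L$-consistent, it is true at the root of a rooted subframe of some member of the class. Regard this subframe as an $n$-system, labeled by its types, and apply Lemma E.3. The resulting system belongs to $D$. Its labeled entry sequence is coherent, including at the end, since the cofinal labels are unchanged. So by Lemma A.1(b) it verifies $\varphi$. Thus $\varphi$ is $\mathsf L$-consistent iff it is satisfiable in a member of $D$ of size at most $b(N,n,1)$.

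The set $D$ is closed under reductions. By Lemma E.2, there is a finite set of systems such that $D$ consists of those which reduce to none of them. This finite set determines $\mathsf L$, so there are only countably many such logics.

It also gives a decision procedure. The systems of bounded size, with their orderings, can be listed effectively by assembling them from pieces. For each of them we can check membership in $D$ and the satisfiability of $\varphi$. ∎

## Appendix F. Continuum many logics

Let $g:\{1,\dots,n\}\to\{0,\dots,n-1\}$ satisfy $g(j)<j$. Define sequences $u_j(x)$, for $x\le j\le n$, by $u_0(0):=\langle0\rangle$ and
$$u_j(j):=\big(\langle j\rangle+u_{j-1}(g(j))\big)^\omega,\qquad u_j(x):=u_{j-1}(x)+u_j(j)\quad(x<j).$$
By induction, $u_j(x)$ has length $\omega^j$, its terms are exactly $0,\dots,j$, and any tail of it beginning with $y$ is $u_j(y)$. So the sequences $u_n(x)$ form a finite sequence frame in which every world accesses every other. Write $x$ for $u_n(x)$, and call the second world in $<_x$ the *successor* of $x$. The definition gives the following facts.

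- The ordering $<_0$ is $0,1,2,\dots,n$, and $<_1$ is $1,0,2,\dots,n$.
- The successor of each $x\ge1$ is $g(x)$. So $0$ and $1$ are the only two worlds which are each other's successors.
- The worlds $0,\dots,j$ form an initial segment of $<_j$.

For a permutation $\pi$ of $\{1,\dots,k\}$, let $G_\pi$ be the frame with $n=2k+2$ and
$$g(j)=j-1\quad(1\le j\le k+2),\qquad g(k+2+i)=\pi(i)+1\quad(1\le i\le k).$$
Call $0,\dots,k+2$ its *spine* and the other worlds its *teeth*. Say that $\pi$ *contains* $\pi'$ if some subsequence of the values of $\pi$ is ordered in the same way as the values of $\pi'$.

**Lemma F.1.** If $G_\pi$ reduces to $G_{\pi'}$, then $\pi$ contains $\pi'$.

*Proof.* Let $f$ be a reduction, and let $\pi'$ have length $k'$. For $x\ge1$, the world $f(g(x))$ is either $f(x)$ or its successor.

Take the least $j$ with $f(j)\ne f(0)$. Considering $<_0$ and $<_j$ shows that $f(0)$ and $f(j)$ are each other's successors. So $f(0)$ is $0$ or $1$. Hence the values $2,3,\dots,2k'+2$ first appear in increasing order in the list $f(0),f(1),f(2),\dots$.

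No spine world is sent to a tooth. Otherwise an earlier spine world would be sent to $k'+2$. But $k'+2$ is not the successor of any world, so $f$ would be constant on the spine from there on.

It follows that if $j$ and $j+1$ are on the spine and $f(j)\ge2$, then $f(j+1)$ is $f(j)$ or $f(j)+1$. So $f$ is nondecreasing on the spine once it reaches a value $\ge2$.

Let $x_i$ be the least preimage of the tooth $k'+2+i$. Then $x_1<\dots<x_{k'}$ are teeth. Since $g(x_i)<x_i$, minimality gives $f(g(x_i))\ne f(x_i)$, and so
$$f(g(x_i))=\pi'(i)+1\ge2.$$
By monotonicity, the numbers $g(x_1),\dots,g(x_{k'})$ are ordered in the same way as $\pi'(1),\dots,\pi'(k')$. ∎

*Proof of Theorem 5.1(b).* There is an infinite set $\mathcal A$ of permutations none of which contains another (see Spielman and Bóna 2000). For $\pi,\pi'\in\mathcal A$, Lemma F.1 shows that $\neg\chi_{G_{\pi'}}$ is valid on $G_\pi$ iff $\pi\ne\pi'$. So for distinct subsets $\mathcal B\subseteq\mathcal A$, the classes $\{G_\pi:\pi\in\mathcal B\}$ have distinct logics. All these frames are finite, and all their sequences are shorter than $\omega^\omega$. ∎
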